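\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\equaldist}{\stackrel{\mathrm d}{=}}

\begin{document}

\title{Short Proofs for Bias and Division in Free Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldstein and Kemp introduced the {\em free zero bias} of a centered law, described its regularity, and characterized free infinite divisibility through bias transforms. We give short proofs of their main theorems. The bounds on the free zero bias come from one comparison with the classical zero bias, and its absolute continuity comes from taking a geometric mean of Cauchy transforms twice.

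For infinite divisibility, one exact identity relates a law to its convolution roots and yields the L\'evy--Khintchine measure as a limit of their biases. A contraction constructs the roots in the converse direction. The only input from free probability is the definition and additivity of the Voiculescu transform.
\end{abstract}

\maketitle

\section{Introduction}

Many distributions can be recognized by how they respond to reweighting. If $X\ge0$ has mean $m\in(0,\infty)$, its {\bf size bias} $X^s$ has law $x\,\Law(X)(dx)/m$. If $0<E[X^2]<\infty$, its {\bf square bias} $X^\Box$ has law $x^2\Law(X)(dx)/E[X^2]$. For $X$ with law in $\mathcal D_{0,\sigma^2}$, the set of laws with mean $0$ and variance $\sigma^2\in(0,\infty)$, the {\bf zero bias} of Goldstein and Reinert \cite{GR97,GR05} is the law of $UX^\Box$, where $U$ is an independent uniform variable on $[0,1]$. Its only fixed points are Gaussian.

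Goldstein and Kemp \cite{GK} found the free counterpart. For Lipschitz $f$, write
\begin{equation}\label{eq:dq}
f^{[1]}(x,y)=\int_0^1 f'(ux+(1-u)y)\,du,
\end{equation}
where $f'$ is a bounded Borel version of the derivative. When $x\ne y$ this is $(f(x)-f(y))/(x-y)$. A {\bf free zero bias} of $X$ is a variable $X^\circ$ such that, with $Y^\circ$ a classically independent copy,
\begin{equation}\label{eq:stein}
E[Xf(X)]=\sigma^2E[f^{[1]}(X^\circ,Y^\circ)]\quad\text{for all }f\in C_b^\infty(\R).
\end{equation}
We take $C_b^\infty$ to require bounded derivatives; Remark \ref{rk:test} covers the other reading. If $X$ has mean $m$, one sets $X^\circ=(X-m)^\circ+m$. We write $\rightharpoonup$ for weak convergence.

Our first goal is \cite[Theorem 1.1]{GK}. We obtain it with the constant in part b) halved.

\begin{theorem}\label{thm:1}
For each $\mu=\Law(X)\in\mathcal D_{0,\sigma^2}$, exactly one law $\mu^\circ=\Law(X^\circ)$ satisfies \eqref{eq:stein}, and it satisfies that equation for every Lipschitz $f$. Moreover:
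\begin{enumerate}[wide=0pt,label=\alph*)]
\item $\mu^\circ=\mu$ if and only if $\mu$ is the semicircle law $\frac1{2\pi\sigma^2}\sqrt{(4\sigma^2-x^2)_+}\,dx$.
\item $\mu^\circ$ is absolutely continuous, and for $a\le b$,
\[ \mu^\circ([a,b])^2\le\frac{b-a}{2\sigma^2}\,E[|X|]. \]
\item $\operatorname{supp}\mu^\circ$ lies in the convex hull of $\operatorname{supp}\mu$.
\item If $\mu_n\rightharpoonup\mu$ and $\int x^2\mu_n(dx)\to\sigma^2$, then $\mu_n^\circ\rightharpoonup\mu^\circ$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 4.1]{GK}, absolute continuity is inferred from the interval bound. A further argument is needed there, since the Cantor measure also gives each interval $I$ mass $O(|I|^{1/2})$. Proposition \ref{prop:ac} supplies one.
\end{remark}

The other main theorems of \cite{GK} concern convolution roots. A variable $X$ is {\bf freely infinitely divisible} if for every $n$ there is a variable $X_{1,n}$ with $\Law(X_{1,n})^{\boxplus n}=\Law(X)$, where $\boxplus$ is free convolution. It is {\bf positively freely infinitely divisible} if in addition every $X_{1,n}\ge0$. Below, $G_X$ is the Cauchy transform, $F_X=1/G_X$, and $\varphi_X$ is the Voiculescu transform (Section \ref{sec:primer}). The {\bf El Gordo transform} $V^\flat$ of \cite{GK} is specified by $G_{V^\flat}(z)^2=G_V(z)/z$ (Section \ref{sec:exist}). The next three statements contain Theorems 1.6, 1.8 and 1.10 of \cite{GK}.

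\begin{theorem}\label{thm:2}
If $X$ has mean $m$ and variance $\sigma^2\in(0,\infty)$, these conditions are equivalent.
\begin{enumerate}[wide=0pt,label=\alph*)]
\item $X$ is freely infinitely divisible.
\item $\varphi_X=m+\sigma^2G_{V_0}$ for some random variable $V_0$.
\item $F_{X^\circ}=F_{V_0^\flat}\circ F_X$ for some random variable $V_0$.
\end{enumerate}
When they hold, b) and c) determine the same law for $V_0$, and $X_{1,n}^\Box\rightharpoonup V_0$.
\end{theorem}

\begin{theorem}\label{thm:3}
If $X\ge0$ has mean $m\in(0,\infty)$, these conditions are equivalent.
\begin{enumerate}[wide=0pt,label=\alph*)]
\item $X$ is positively freely infinitely divisible.
\item $\varphi_X(w)=mwG_{V_+}(w)$ for some random variable $V_+\ge0$.
\item $F_{X^s}=F_{V_+}\circ F_X$ for some random variable $V_+\ge0$.
\end{enumerate}
When they hold, b) and c) determine the same law for $V_+$, and $X_{1,n}^s\rightharpoonup V_+$.
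\end{theorem}

The requirement $V_+\ge0$ is used in the proof in \cite{GK} but is not written in the statement there. Section \ref{sec:example} shows that it cannot be omitted.

\begin{theorem}\label{thm:4}
Let $X$ satisfy the conditions of Theorem \ref{thm:2}. Then $X$ is positively freely infinitely divisible if and only if $V_0\ge0$ and $\sigma^2E[V_0^{-1}]\le m$, with $1/0=\infty$. In that case $V_+^s\equaldist V_0$ and $E[V_+]=\sigma^2/m$. In particular, $X+\alpha$ is positively freely infinitely divisible for some $\alpha>0$ if and only if $V_0\ge0$ and $E[V_0^{-1}]<\infty$.
\end{theorem}

The equivalence of a) and b) in Theorem \ref{thm:2} is the free L\'evy--Khintchine formula of Maassen \cite{Maassen} and Bercovici--Voiculescu \cite{BV}. The convergence of the reweighted roots goes back to Bercovici--Pata \cite[Theorem 3.4]{BP}, and the laws in Theorem \ref{thm:3} are the free regular laws of \cite{AHS}. None of these results is used here.

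The plan is as follows. Section \ref{sec:primer} lists the standard facts we need. Sections \ref{sec:exist} and \ref{sec:reg} prove Theorem \ref{thm:1}, Section \ref{sec:id} proves Theorems \ref{thm:2}--\ref{thm:4}, and Section \ref{sec:example} contains the example.

\subsection{Relation to Earlier Proofs}

We keep the construction of $X^\circ$ as a geometric mean from \cite{GK}, where the identity \eqref{eq:interp} also appears. The formula \eqref{eq:va} behind that identity is due to Van Assche \cite{VA}. What changes is the regularity proof. The one-line inequality \eqref{eq:compare} replaces the computations of difference quotients region by region. Our proof of absolute continuity is a version of Kolmogorov's classical device of taking fractional powers of a function with values in a half-plane. Related criteria for general Herglotz functions are collected in \cite{GT}.

The treatment of infinite divisibility in \cite{GK} uses the subordination theorem, free conditional expectations, a `replace one' property, compound free Poisson approximation, the Bercovici--Pata limit theorem, Maassen's estimates, and the analytic continuation of $\varphi_X$ from \cite{BV}. We need none of these. The proof in \cite{BP}, which treats more general arrays, rests on an asymptotic formula for Voiculescu transforms with uniform error bounds and on a continuity theorem for them. For convolution roots, the exact identity \eqref{eq:root} takes the place of both.

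That identity rearranges a known formula for convolution powers \cite[Lemma 2.2]{BP}, \cite{BB04}, which we reprove. The plan of biasing the roots and passing to the limit comes from the classical theory \cite{AGK} and from \cite{GK}. The idea of producing transforms by iteration is taken from Belinschi--Bercovici \cite{BB07}; in our setting Banach's fixed point theorem is enough.

\section{Background on Transforms}\label{sec:primer}

\subsection{Cauchy Transforms}

Let $\C_\pm$ be the open upper and lower half-planes. The {\bf Cauchy transform} of a finite positive measure $\tau$ on $\R$ is $G_\tau(z)=\int(z-x)^{-1}\tau(dx)$, $z\in\C_+$. We index transforms by a variable or by its law as convenient. For a probability measure, $G$ maps $\C_+$ into $\C_-$, $|G(z)|\le1/\im z$, $|G'(z)|\le 1/(\im z)^2$, and $iyG(iy)\to1$ as $y\to\infty$. The following facts are classical; see \cite[Section 3.1]{MS}.

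\begin{proposition}\label{prop:cauchy}
\begin{enumerate}[wide=0pt,label=\alph*)]
\item Every holomorphic $G\colon\C_+\to\C_-$ with $iyG(iy)\to1$ is the Cauchy transform of a probability measure.
\item The measures $-\frac1\pi\im G_\tau(x+i\epsilon)\,dx$ have mass $\tau(\R)$ and converge weakly to $\tau$ as $\epsilon\downarrow0$. In particular, $G_\tau$ on any non-empty open subset of $\C_+$ determines $\tau$.
\item If $\mu_n,\mu$ are probability measures and $G_{\mu_n}\to G_\mu$ pointwise, then $\mu_n\rightharpoonup\mu$.
\end{enumerate}
\end{proposition}

We will read off total masses with the next lemma.

\begin{lemma}\label{lem:mass}
Let $\tau$ be a positive Borel measure on $\R$, possibly infinite. Suppose $w=w(y)\in\C_+$ and $g=g(y)\in\C$ satisfy $w/(iy)\to1$ and $iyg\to c\in\R$ as $y\to\infty$, and that $\im g=\int\im\frac1{w-x}\,\tau(dx)$. Then $\tau(\R)=c$.
\end{lemma}

\begin{proof}
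We have $\int\frac{(\im w)^2}{|w-x|^2}\,\tau(dx)=-\im w\,\im g\to c$. The integrand is at most $1$, so $c\le\tau(\R)$. It tends to $1$, so Fatou's lemma gives $\tau(\R)\le c$.
\end{proof}

\subsection{The Voiculescu Transform}

A {\bf truncated cone} is a set $\{w:\im w>\max(\beta,|\re w|)\}$ with $\beta>0$. It contains $F_\mu(iy)$ for all large $y$. We use the following from \cite[Section 5]{BV}; see also \cite[Section 2]{BP}.

For any law $\mu$, the function $F_\mu$ has a holomorphic right inverse $F_\mu^{-1}$ on some truncated cone, and $F_\mu^{-1}(F_\mu(iy))=iy$ for large $y$. The {\bf Voiculescu transform} $\varphi_\mu(w)=F_\mu^{-1}(w)-w$ determines $\mu$, and $\varphi_{\mu\boxplus\nu}=\varphi_\mu+\varphi_\nu$. Equations involving $\varphi$ are always meant on a truncated cone.

\begin{lemma}\label{lem:global}
For $\psi$ holomorphic on $\C_+$, we have $\varphi_X=\psi$ if and only if
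\begin{equation}\label{eq:global}
F_X(z)+\psi(F_X(z))=z\quad\text{for all }z\in\C_+.
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi_X=\psi$, then \eqref{eq:global} holds at $z=iy$ for large $y$, hence everywhere by the identity theorem. For the converse, substitute $z=F_X^{-1}(w)$.
\end{proof}

\section{Existence of the Free Zero Bias}\label{sec:exist}

\subsection{Geometric Means}

Given laws $\nu_1,\nu_2$, write $G_{\nu_j}=r_je^{-i\theta_j}$ with $r_j>0$ and $\theta_j\in(0,\pi)$. The function
\begin{equation}\label{eq:gm}
\sqrt{r_1r_2}\;e^{-i(\theta_1+\theta_2)/2}=\exp\tfrac12\left(\log G_{\nu_1}+\log G_{\nu_2}\right)
\end{equation}
is holomorphic from $\C_+$ to $\C_-$. At $z=iy$ with $y\to\infty$, we have $yr_j\to1$ and $\theta_j\to\pi/2$. By Proposition \ref{prop:cauchy}a), \eqref{eq:gm} is the Cauchy transform of a law, the {\bf geometric mean} of $\nu_1$ and $\nu_2$.

Let $\nu^\flat$ be the geometric mean of $\nu$ and $\delta_0$, so that $G_{\nu^\flat}(z)^2=G_\nu(z)/z$. We will often use that two numbers in $\C_-$ with equal squares are equal.

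\subsection{The Characterizing Equation}

Let $\mu=\Law(X)\in\mathcal D_{0,\sigma^2}$, and define $X^\circ\equaldist(X^\Box)^\flat$. Since $\frac x{z-x}=\frac xz+\frac{x^2}{z(z-x)}$ and $E[X]=0$,
\begin{equation}\label{eq:square}
zG_X(z)-1=E\left[\frac X{z-X}\right]=\frac{\sigma^2}zG_{X^\Box}(z)=\sigma^2G_{X^\circ}(z)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}: uniqueness, existence, a) and d)]
The resolvent $f_z(x)=1/(z-x)$ has $f_z^{[1]}(x,y)=f_z(x)f_z(y)$. Testing \eqref{eq:stein} on its real and imaginary parts shows that any solution $\nu$ has $\sigma^2G_\nu^2=zG_X-1$. So $\nu=\Law(X^\circ)$ by \eqref{eq:square}, which proves uniqueness.

For existence, let $A,B,U$ be independent with $U$ uniform on $[0,1]$, and put $Z=UA+(1-U)B$. By \eqref{eq:dq},
\begin{equation}\label{eq:va}
-G_Z'(z)=E[f_z'(Z)]=E[f_z^{[1]}(A,B)]=G_A(z)G_B(z).
\end{equation}
The pairs $(A,B)=(X^\circ,Y^\circ)$ and $(X^\Box,0)$ give the same product on the right. Cauchy transforms vanish at $i\infty$, so
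\begin{equation}\label{eq:interp}
UX^\circ+(1-U)Y^\circ\equaldist UX^\Box.
\end{equation}
For Lipschitz $f$, using $E[X]=0$ and the definition of $X^\Box$,
\begin{equation}\label{eq:classical}
E[Xf(X)]=E[X^2f^{[1]}(X,0)]=\sigma^2E[f'(UX^\Box)].
\end{equation}
By \eqref{eq:interp} and \eqref{eq:dq}, the last term is $\sigma^2E[f^{[1]}(X^\circ,Y^\circ)]$, as required.

For a), \eqref{eq:square} shows that $\mu^\circ=\mu$ exactly when $\sigma^2G_\mu^2-zG_\mu+1=0$. The two roots of this quadratic have positive product, so at most one lies in $\C_-$. The Cauchy transform of the semicircle law is such a root.

For d), the means of $X_n\sim\mu_n$ tend to $0$ because the second moments are bounded. After translating, we may assume they equal $0$. As $x/(z-x)$ is bounded and continuous in $x$, \eqref{eq:square} gives $G_{X_n^\Box}\to G_{X^\Box}$ pointwise. Then \eqref{eq:gm} gives $G_{X_n^\circ}\to G_{X^\circ}$, and Proposition \ref{prop:cauchy}c) applies.
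\end{proof}

\begin{remark}\label{rk:test}
Equation \eqref{eq:stein} also holds for every bounded smooth $f$ for which $f^{[1]}(X^\circ,Y^\circ)$ is integrable. Take a smooth compactly supported $\chi$ with $\chi(0)=1$, and put $\chi_R(x)=\chi(x/R)$. Then $(f\chi_R)^{[1]}(x,y)=f^{[1]}(x,y)\chi_R(x)+O(1/R)$ uniformly, and dominated convergence applies as $R\to\infty$.
\end{remark}

\section{Support and Absolute Continuity}\label{sec:reg}

Away from the origin, absolute continuity holds for every El Gordo transform.

\begin{proposition}\label{prop:ac}
For any law $\nu$ and any open set $O\subseteq\R\setminus\{0\}$,
\[ \nu^\flat(O)^3\le\frac4\pi\int_O\frac{dx}{|x|}. \]
\end{proposition}

\begin{proof}
At $z=x+i\epsilon$ write $G_{\nu^\flat}(z)=re^{-i\theta}$, and set $\rho_\epsilon(x)=\frac1\pi r\sin\theta$. Since $G_\nu=zG_{\nu^\flat}^2$, we have $G_\nu(z)=|z|r^2e^{-i\eta}$, where $\theta,\eta\in(0,\pi)$. Let $\lambda$ be the geometric mean of $\nu^\flat$ and $\nu$. Concavity of the sine on $[0,\pi]$ gives $\sin\frac{\theta+\eta}2\ge\frac12\sin\theta\ge\frac12(\sin\theta)^{3/2}$, so
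\[ -\im G_\lambda(z)=|z|^{1/2}r^{3/2}\sin\tfrac{\theta+\eta}2\ \ge\ \tfrac12|x|^{1/2}\big(\pi\rho_\epsilon(x)\big)^{3/2}. \]
The left side has $x$-integral $\pi$. Hence $\int|x|^{1/2}\rho_\epsilon^{3/2}\,dx\le2/\sqrt\pi$, and by H\"older's inequality
\[ \left(\int_O\rho_\epsilon\,dx\right)^3\le\left(\int|x|^{1/2}\rho_\epsilon^{3/2}\,dx\right)^2\int_O\frac{dx}{|x|}\le\frac4\pi\int_O\frac{dx}{|x|}. \]
Let $\epsilon\downarrow0$, and use that $\rho_\epsilon\,dx\rightharpoonup\nu^\flat$ and that $O$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}: b) and c)]
An interval $I$ containing $X^\circ$ and $Y^\circ$ contains their convex combinations. So \eqref{eq:interp} gives
\begin{equation}\label{eq:compare}
\mu^\circ(I)^2\le P(UX^\Box\in I).
\end{equation}
The convex hull of $\operatorname{supp}\mu$ is a closed interval containing $0$ and $X^\Box$, and therefore $UX^\Box$. Applying \eqref{eq:compare} to each component of its complement proves c).

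Next apply \eqref{eq:classical} to the function with $f'=\mathbf 1_{[a,b]}$ and $|f|\le(b-a)/2$. It gives $\sigma^2P(UX^\Box\in[a,b])\le\frac{b-a}2E[|X|]$, and \eqref{eq:compare} yields the bound in b). In particular $\mu^\circ(\{0\})=0$. A Lebesgue null subset of $\R\setminus\{0\}$ lies in open sets $O$ with $\int_Odx/|x|$ arbitrarily small, so it is $\mu^\circ$-null by Proposition \ref{prop:ac}.
\end{proof}

The constant in b) is optimal: by c), equality holds when $X=\pm1$ with equal probabilities and $[a,b]=[-1,1]$.

\section{Free Infinite Divisibility}\label{sec:id}

\subsection{The Bias Formulations}

\begin{lemma}\label{lem:bc}
In each of Theorems \ref{thm:2} and \ref{thm:3}, a given real random variable $V$ satisfies the equation in b) if and only if it satisfies the equation in c). At most one law for $V$ does so.
\end{lemma}

\begin{proof}
Write $F=F_X$. In Theorem \ref{thm:2}, \eqref{eq:square} applied to $X-m$ and the definition of $\flat$ give
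\[ G_{X^\circ}(z)^2=\frac{z-m-F(z)}{\sigma^2F(z)},\qquad G_{V^\flat}(F(z))^2=\frac{G_V(F(z))}{F(z)}. \]
So c) says that $z-F(z)=m+\sigma^2G_V(F(z))$. In Theorem \ref{thm:3},
\[ mG_{X^s}(z)=E\left[\frac X{z-X}\right]=\frac{z-F(z)}{F(z)}, \]
so c) says that $z-F(z)=mF(z)G_V(F(z))$. In both cases this is b), by Lemma \ref{lem:global}. Finally, b) determines $G_V$ on an open set.
\end{proof}

\subsection{Constructing the Roots}

\begin{proposition}\label{prop:construct}
Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $\psi(w)=m+\sigma^2G_V(w)$, with $m\in\R$, $\sigma>0$ and $V$ real, or
\item $\psi(w)=mwG_V(w)$, with $m>0$ and $V\ge0$.
\end{enumerate}
Then $\psi$ is the Voiculescu transform of a freely infinitely divisible law. In case (ii), this law is positively freely infinitely divisible.
\end{proposition}

\begin{proof}
Since $\psi/n$ has the same form as $\psi$, it suffices to find a law satisfying \eqref{eq:global}, carried by $[0,\infty)$ in case (ii). Define
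\[ F_0(z)=z,\qquad F_{k+1}(z)=z-\psi(F_k(z)). \]
In both cases $\im\psi\le0$ on $\C_+$; in case (ii) this is because $\psi(w)=m+mE[\frac V{w-V}]$. So each $F_k$ is holomorphic on $\C_+$, with $\im F_k(z)\ge\im z$.

(i) We have $|\psi'(w)|\le\sigma^2/(\im w)^2$. For $\im z>\sigma$, the map $w\mapsto z-\psi(w)$ is therefore a contraction of $\{w:\im w\ge\im z\}$, and $F_k(z)$ converges. The functions $1/F_k$ are locally bounded and zero-free on $\C_+$. By the theorems of Vitali and Hurwitz, they converge on all of $\C_+$ to a zero-free holomorphic function $1/F$. Then $\im F(z)\ge\im z$ and $F+\psi(F)=z$, so $|F(iy)-iy|\le|m|+\sigma^2/y$. By Proposition \ref{prop:cauchy}a), $1/F$ is the Cauchy transform of a law.

(ii) Now $\psi$ is also holomorphic on $L=\{w:\re w<0\}$. For $w\in L$ and $v\ge0$, the number $w/(w-v)$ has non-negative real part and modulus at most $1$, and $v/|w-v|^2\le1/|\re w|$. Hence on $L$,
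\[ \re\psi\ge0,\qquad|\psi|\le m,\qquad|\psi'(w)|\le m/|\re w|. \]
So the $F_k$ are holomorphic on $L$ as well, real on $(-\infty,0)$, and satisfy $\re F_k(z)\le\re z$ and $|F_k(z)-z|\le m$ on $L$. For $\re z<-m$, the map $w\mapsto z-\psi(w)$ is a contraction of $\{w:\re w\le\re z\}$. The argument of (i), applied on the connected open set $\C_+\cup L$, gives a limit $F$ with $F+\psi(F)=z$. By continuity $|F(iy)-iy|\le m$, so $1/F$ is again the Cauchy transform of a law. As $1/F$ is holomorphic on $L$ and real on $(-\infty,0)$, Proposition \ref{prop:cauchy}b) shows that this law gives no mass to $(-\infty,0)$.
\end{proof}

\subsection{Biasing the Roots}

In this subsection $X$ is freely infinitely divisible, $F=F_X$, and $\Law(Y_n)^{\boxplus n}=\Law(X)$. No moments of $Y_n$ are assumed. Put
\[ \omega_n(z)=\frac zn+\left(1-\frac1n\right)F(z). \]
This function maps $\C_+$ to itself, and $\omega_n(iy)/(iy)\to1$ as $y\to\infty$.

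\begin{lemma}\label{lem:root}
For all $z\in\C_+$,
\begin{equation}\label{eq:root}
nE\left[\frac{Y_n}{\omega_n(z)-Y_n}\right]=E\left[\frac X{z-X}\right].
\end{equation}
\end{lemma}

\begin{proof}
Take $z=iy$ with $y$ large, and $w=F(z)$. Then
\[ F_{Y_n}^{-1}(w)=w+\varphi_X(w)/n=w+(z-w)/n=\omega_n(z). \]
By the identity theorem, $F_{Y_n}\circ\omega_n=F$ on $\C_+$. The left side of \eqref{eq:root} is thus $n(\omega_n/F-1)=z/F-1$, which is the right side.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\nu_n$ be laws such that $G_{\nu_n}\circ\omega_n\to g$ pointwise on $\C_+$, where $iyg(iy)\to1$. Then $\nu_n$ converges weakly to a law $\nu$, and $G_\nu\circ F=g$.
\end{lemma}

\begin{proof}
Let $\nu$ be any vague subsequential limit of $(\nu_n)$; these exist by Helly's theorem. Since $\omega_n(z)\to F(z)\in\C_+$, the functions $x\mapsto1/(\omega_n(z)-x)$ converge uniformly to $x\mapsto1/(F(z)-x)$, which vanishes at infinity. So $G_\nu\circ F=g$. This determines $\nu$, because $F(\C_+)$ is open, and it gives $\nu(\R)=1$ by Lemma \ref{lem:mass}. The whole sequence therefore converges vaguely to a probability measure, and hence weakly.
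\end{proof}

\subsection{Proofs of the Characterizations}

In Theorems \ref{thm:2} and \ref{thm:3}, Lemma \ref{lem:bc} gives b)$\Leftrightarrow$c) and the uniqueness, and Proposition \ref{prop:construct} gives b)$\Rightarrow$a). It remains to assume a), and to deduce c) and the convergence of the biased roots.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Take $Y_n=X_{1,n}\ge0$. The right side of \eqref{eq:root} is $mG_{X^s}(z)$. Lemma \ref{lem:mass}, with $\tau=nx\,\Law(Y_n)(dx)$ and $w=\omega_n(iy)$, gives $nE[Y_n]=m$. So \eqref{eq:root} reads
\[ G_{Y_n^s}\circ\omega_n=G_{X^s}. \]
By Lemma \ref{lem:limit}, $Y_n^s\rightharpoonup V_+$ for some $V_+$, necessarily non-negative, with $G_{V_+}\circ F=G_{X^s}$. This is c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
First let $m=0$, and take $Y_n=X_{1,n}$. Multiplying \eqref{eq:root} by $\omega_n(z)$ and using \eqref{eq:square} gives
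\begin{equation}\label{eq:root2}
nE\left[Y_n+\frac{Y_n^2}{\omega_n(z)-Y_n}\right]=\sigma^2\,\frac{\omega_n(z)}z\,G_{X^\Box}(z),
\end{equation}
where the integrand on the left is bounded. Take imaginary parts at $z=iy$. Lemma \ref{lem:mass}, with $\tau=nx^2\Law(Y_n)(dx)$, gives $nE[Y_n^2]=\sigma^2$. The left side of \eqref{eq:root2} is therefore $nE[Y_n]+\sigma^2G_{Y_n^\Box}(\omega_n(z))$, and letting $y\to\infty$ shows that $E[Y_n]=0$. Thus
\[ G_{Y_n^\Box}(\omega_n(z))=\frac{\omega_n(z)}zG_{X^\Box}(z)\ \longrightarrow\ \frac{F(z)}zG_{X^\Box}(z)\quad\text{as }n\to\infty. \]
By Lemma \ref{lem:limit}, $Y_n^\Box\rightharpoonup V_0$ for some $V_0$ with $G_{V_0}(F(z))/F(z)=G_{X^\Box}(z)/z$. That is, $(G_{V_0^\flat}\circ F)^2=G_{X^\circ}^2$, which is c).

For general $m$, apply this to $X-m$, whose roots are $Y_n=X_{1,n}-m/n$. Since $\varphi_X=m+\varphi_{X-m}$, conditions b) and c) hold for $X$ with the same $V_0$. For bounded Lipschitz $f$, expanding the square and using $E[|Y_n|]\le\sigma/\sqrt n$ gives
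\[ nE[X_{1,n}^2f(X_{1,n})]=nE[Y_n^2f(Y_n)]+O(n^{-1/2})\longrightarrow\sigma^2E[f(V_0)]. \]
Dividing by the case $f=1$ shows that $X_{1,n}^\Box\rightharpoonup V_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Each of the two conditions to be compared forces $m>0$. By Theorem \ref{thm:3} and Proposition \ref{prop:construct}, $X$ is positively freely infinitely divisible if and only if some $V_+\ge0$ satisfies $mwG_{V_+}(w)=m+\sigma^2G_{V_0}(w)$, that is,
\[ mE\left[\frac{V_+}{w-V_+}\right]=\sigma^2G_{V_0}(w). \]
By Lemma \ref{lem:mass} and Proposition \ref{prop:cauchy}b), this equation is equivalent to
\[ mx\,\Law(V_+)(dx)=\sigma^2\Law(V_0)(dx). \]
A law on $[0,\infty)$ solving it exists exactly when $V_0\ge0$ and $\sigma^2E[V_0^{-1}]\le m$, any leftover mass being placed at $0$. The equation itself says that $E[V_+]=\sigma^2/m$ and $V_+^s\equaldist V_0$. The last assertion follows because translation changes $m$ but not $\sigma^2$ or $V_0$.
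\end{proof}

\section{An Example Concerning the Sign of $V_+$}\label{sec:example}

We show that Theorem \ref{thm:3} fails if $V_+$ may take negative values. The example has a rational Voiculescu transform; such laws are studied in \cite{HMSU,Ml}. Let
\[ H(w)=w+\frac{24}{w-1}-\frac1{w+1}. \]
On the real line, $H'$ is positive near $\pm\infty$ and near $-1$, and negative at $-3$ and near $1$. So all four zeros of $H'$ are real, and $H$ has no critical value in $\C_+$. The inverse branch $F(z)=z+O(1/z)$ at infinity therefore continues to all of $\C_+$. There it avoids $\R\cup\{\infty\}$, a set that $H$ preserves, so it maps $\C_+$ to itself. Hence $F=F_Z$ for some $Z$. This variable is bounded and centered, since $F(z)=z+O(1/z)$ is analytic and real for large real $z$.

Choose $m\ge25$ so large that $X=Z+m\ge0$. Then
\[ \varphi_X(w)=m+\frac{24}{w-1}-\frac1{w+1}=mwG_V(w),\qquad
\Law(V)=\frac{\delta_{-1}+(m-25)\delta_0+24\,\delta_1}m. \]
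So $V$ satisfies the equations in both b) and c), and by Lemma \ref{lem:bc} no other law does. As $P(V<0)>0$, Theorem \ref{thm:3} shows that $X$ is not positively freely infinitely divisible.

\end{document}
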